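# A short proof that intersection cohomology is representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chataur and Tanré constructed Eilenberg–MacLane objects for intersection cohomology, answering a question of Goresky and MacPherson. We give a short proof of their theorem, for the same objects, using only textbook results. The main point is that the complex of blown-up cochains is isomorphic to an explicit homotopy pullback, which is one step of Deligne's construction. Both locality and the cone formula follow from this, so blown-up cochains never have to be subdivided.

## 1. Introduction

### Definitions

Fix a commutative ring $R$, a poset $P$ and a perversity $p:P\to\mathbb Z\cup\{\pm\infty\}$. The values of $p$ on maximal elements play no role. We write $N^*$ for normalized cochains with coefficients in $R$, with differential $f\mapsto f\partial$. We write $\tau_{\le k}$ for canonical truncation, with $\tau_{\le-\infty}=0$ and $\tau_{\le\infty}=\mathrm{id}$.

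A *simplicial set over $P$* is a simplicial set with a map to the nerve of $P$. Thus each vertex has a *label* in $P$. A simplex is *regular* if its last label is maximal in $P$. Maps and homotopies over $P$ preserve labels. Put
$$\operatorname{Map}(L,M)_k=\operatorname{Hom}_P(L\times\Delta[k],M),\qquad [L,M]=\pi_0\operatorname{Map}(L,M).$$

We recall the blown-up cochains of [CT]. Let $\sigma$ be a regular simplex of the nerve, with distinct labels $s_0<\dots<s_l$. Let $\Delta_i$ be the face spanned by the vertices labelled $s_i$, and let $c\Delta_i$ be its cone, with the apex last. Put
$$\widetilde N(\sigma)=N^*(c\Delta_0)\otimes\dots\otimes N^*(c\Delta_{l-1})\otimes N^*(\Delta_l).$$
Put $\widetilde N(\sigma)=0$ if $\sigma$ is not regular. Simplicial operators act factor by factor, a missing label contributing $N^*(c\emptyset)=R$.

A basis of $\widetilde N(\sigma)$ is indexed by products of faces $G_0\times\dots\times G_l$. Such a product is *forbidden* if, for some $i<l$, the face $G_i$ misses the apex and $\dim(G_{i+1}\times\dots\times G_l)>p(s_i)$. A cochain is *allowable* if it vanishes on forbidden products. The allowable cochains with allowable differential form a complex $\widetilde N_p(\sigma)$.

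For $L$ over $P$, define
$$A(L)=\operatorname{Hom}_P(L,\widetilde N_p),\qquad \mathscr H^*_p(L)=H^*A(L).$$
An element of $A(L)$ is a family of cochains, one for each simplex of $L$, compatible with faces and degeneracies. Requiring compatibility with faces only gives a larger complex $A^\Delta(L)$. The *perverse Eilenberg–MacLane object* $K_n=K(R,n,P,p)$ has as simplices over $\sigma$ the $n$-cocycles of $\widetilde N_p(\sigma)$. So maps $L\to K_n$ are the $n$-cocycles of $A(L)$.

A *space over $P$* is a space $Y$ with a continuous map $\psi:Y\to P$, where the open sets of $P$ are the upper sets. A singular simplex $\gamma$ is *filtered* if $\gamma(t_0,\dots,t_m)$ always has the same label as the $j$-th vertex of $\gamma$, where $j$ is the last index with $t_j\ne0$. These simplices form a simplicial set $\operatorname{Sing}^PY$ over $P$. We write $A(Y)=A(\operatorname{Sing}^PY)$, likewise for $A^\Delta$, and $p(y)=p(\psi(y))$.

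A *CS set* is a Hausdorff space with a filtration by closed sets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_\nu=X$ such that:

- Each $X_i\setminus X_{i-1}$ is a (paracompact, possibly empty) $i$-manifold. Its components are the *strata*.
- Each $z\in X_i\setminus X_{i-1}$ with $i<\nu$ has a *chart*. This is an open neighbourhood $V\subset X\setminus X_{i-1}$ with a homeomorphism $V\cong\mathbb R^i\times\mathring cW$, where $\mathring cW$ is the open cone on a compact filtered space. It takes $z$ to $(0,\text{apex})$, and $V\cap X_{i+j+1}$ onto $\mathbb R^i\times\mathring cW_j$ for all $j\ge-1$, where $\mathring cW_{-1}$ is the apex.

A *CS set over $P$* is a CS set with a continuous map $\psi:X\to P$ such that each fibre is a union of strata of one dimension, and $\psi(y)$ is maximal exactly when $y\notin X_{\nu-1}$. A pseudomanifold over its poset of strata is an example.

*Deligne's sheaf* $\mathbf Q_p$ is defined recursively ([GM]; see [F2] for general perversities). If $X_{\nu-1}=\emptyset$, it is the constant sheaf $R$. Otherwise let $Z$ be the smallest nonempty $X_i$, let $j:X\setminus Z\to X$ be the inclusion, and let $\mathbf Q'_p$ be Deligne's sheaf of $X\setminus Z$. Then
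$$\mathbf Q_p=\tau^Z Rj_*\mathbf Q'_p .$$
Here $\tau^ZF\subset F$ is the subcomplex with stalk $\tau_{\le p(z)}F_z$ at $z\in Z$, and with the same stalks as $F$ elsewhere.

### The theorem

**Theorem** (Chataur–Tanré [CT]).

1. *For every $L$ over $P$ there are natural isomorphisms $\pi_k\operatorname{Map}(L,K_n)\cong\mathscr H^{n-k}_p(L)$, and $\operatorname{Map}(L,K_n)$ is a Kan complex homotopy equivalent to $\prod_{k\ge0}K(\mathscr H_p^{n-k}(L),k)$.*
2. *There are homotopy equivalences $K_{n-1}\simeq\Omega K_n$ over $P$. For every perversity $p'$, we have $\operatorname{Nat}(\mathscr H^n_p,\mathscr H^m_{p'})\cong\mathscr H^m_{p'}(K_n)$.*
3. *For every pseudomanifold, or more generally every CS set, $X$ over $P$,*
$$H^*A^\Delta(X)\cong\mathscr H_p^*(\operatorname{Sing}^PX)\cong\mathbb H^*(X;\mathbf Q_p).$$

*In particular,*
$$\operatorname{Map}(\operatorname{Sing}^PX,K_n)\simeq\prod_{k\ge0}K\big(\mathbb H^{n-k}(X;\mathbf Q_p),k\big),\qquad[\operatorname{Sing}^PX,K_n]\cong\mathbb H^n(X;\mathbf Q_p).$$

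As usual, cohomology operations are not required to be additive. The statement contains the three theorems in the introduction of [CT] and their infinite loop space theorem. It answers Problem 11 of Goresky and MacPherson in [Bo].

### The known proof

The only proof I know is spread over three papers.

- [CT] obtains (1) and (2) from an adjunction with cochain complexes, a path object and a separate loop space computation. An appendix compares $A$ with $A^\Delta$. The comparison with $\mathbf Q_p$ is quoted from Chataur, Saralegi-Aranguren and Tanré [CST3, Theorem A].
- [CST3] shows that the sheafified blown-up cochains are soft and satisfy Friedman's axioms for $\mathbf Q_p$ [F2].
- That argument rests on the theory developed in [CST2]: a cup product, a map from ordinary cochains, a theorem of small cochains proved by subdividing blown-up simplices, invariance under product with $\mathbb R$, and a cone formula.

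### What is new

The contribution is the proof, which uses no result from these papers. It has two ingredients.

First, we write the blown-up complex as a Koszul complex on ordinary cochains (Lemma 1). The ordinary prism operator then acts on it, and (1) and (2) follow by dimension shifting.

Second, sorting simplices by their vertices in $Z$ exhibits $A(X)$ as a homotopy pullback (Lemma 4). One corner is $A(X\setminus Z)$. The other two are cochains on the *manifold* $Z$, with coefficients whose cohomology is locally constant. Part (3) follows by induction. This removes the subdivision theory, the products, the softness argument, the axiomatic characterization, the separate cone computation and the separate treatment of $A^\Delta$.

Several ideas are borrowed. The dimension shifting is Cartan's [Ca]. Contraction by a $0$-cochain appears, for another purpose, in the last section of [CT]. Links of simplices are used in [CST1]. Our spaces $E_x$ are versions of the homotopy links of Quinn [Q], which Friedman [F1] used to compute intersection homology near a bottom stratum.

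Besides elementary topology and homological algebra, we use two classical facts.

- **(C1)** A simplicial abelian group $M$ is a Kan complex, homotopy equivalent to $\prod_kK(\pi_kM,k)$. Short exact sequences of simplicial abelian groups give long exact homotopy sequences [GJ, I.3, III.2].
- **(C2)** On a manifold, the singular cochains with coefficients in a local system sheafify to a resolution of that system, and the canonical map from singular cohomology to sheaf cohomology is an isomorphism [Br, III.1].

## 2. Blown-up cochains as a Koszul complex

A *cell* of $L$ is a pair $(x,S)$, where $x$ is a regular simplex and $S$ is a set of non-maximal labels of $x$. Its *degree* is $\dim x-|S|$. Write $x_{>s}$ for the face spanned by the vertices with label $>s$, and $S_{>s}$, $S_{<s}$ for the elements of $S$ above and below $s$. The cell is *forbidden* if
$$\dim x_{>s}-|S_{>s}|>p(s)\quad\text{for some }s\in S.$$

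We consider $R$-valued functions $\omega$ on cells, extended by zero to pairs that are not cells. Call $\omega$ *allowable* if it vanishes on forbidden cells, and *normalized* if it vanishes whenever $x$ is degenerate. Put
$$(D\omega)(x,S)=(-1)^{|S|}\sum_i(-1)^i\omega(d_ix,S)+\sum_{s\notin S}(-1)^{|S_{<s}|}\,\omega(x,S\cup\{s\}).\tag{$*$}$$

**Lemma 1.** *$A^n(L)$ is naturally the module of normalized functions $\omega$ on cells of degree $n$ such that $\omega$ and $D\omega$ are allowable. The differential is $D$. Omitting "normalized" gives $A^\Delta(L)$.*

*Proof.* For a finite ordered set $T$, let $\Lambda(T)$ be the augmented cochain complex of the simplex on $T$. It has a basis element $1_F$ of degree $|F|$ for each $F\subset T$. Concatenation gives $\Lambda(T\sqcup T')=\Lambda(T)\otimes\Lambda(T')$. Let $\Theta_i=R\theta_i\oplus R$, with $\deg\theta_i=-1$ and $d\theta_i=1$.

Let $T_i$ be the vertex set of $\Delta_i$. The assignments
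$$1_{cF}\mapsto1_F\otimes1,\qquad 1_F\mapsto1_F\otimes\theta_i\quad(F\neq\emptyset)$$
embed the complex $N^*(c\Delta_i)$ in $\Lambda(T_i)\otimes\Theta_i$. Also $N^*(\Delta_l)\subset\Lambda(T_l)$, with degrees raised by one. Tensor these maps and move the $\Theta_i$ to the left by the Koszul sign rule. This embeds $\widetilde N(\sigma)$, with degrees raised by one, in
$$\Theta_0\otimes\dots\otimes\Theta_{l-1}\otimes\Lambda(T_0\sqcup\dots\sqcup T_l),$$
whose differential is given on coefficients by $(*)$.

The basis element of $G_0\times\dots\times G_l$ goes to $\pm\theta_S\otimes1_F$. Here $F$ consists of the vertices of the $G_i$ other than apices, $S$ consists of the $s_i$ with $i<l$ for which $G_i$ misses the apex, and $\theta_S$ is the product of the corresponding $\theta_i$. This matches products with nondegenerate cells $(F,S)$ of the simplex, and forbidden products with forbidden cells. The sign depends only on $S$ and the sequence of labels of $F$, so the embedding commutes with simplicial operators.

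Finally, a family $(\omega_x)$ compatible with faces amounts to an arbitrary choice of the coefficients $\omega(x,S)$ on the top face of each simplex $x$. It is compatible with degeneracies exactly when these coefficients vanish for degenerate $x$. ∎

**Lemma 2.**

(a) *Maps that are homotopic over $P$ induce chain homotopic maps on $A$ and on $A^\Delta$.*

(b) *Let $f$ be an $R$-valued function on the vertices of $L$. Put $(f\omega)(x,S)=f(x_0)\,\omega(x,S)$, where $x_0,x_1,\dots$ are the vertices of $x$. If $\omega\in A^n(L)$, then $f\omega\in A^n(L)$.*

*Proof.* (a) Let $H:L\times\Delta[1]\to M$ be a homotopy from $H_0$ to $H_1$. Let $h_ix$ be the image under $H$ of the $i$-th simplex of the usual prism on $x$. Its labels are those of $x$, with the $i$-th repeated. Put
$$(h\omega)(x,S)=(-1)^{|S|}\sum_i(-1)^i\omega(h_ix,S).$$
In $Dh+hD$ the terms that enlarge $S$ cancel, so the classical prism identity gives $Dh+hD=H_1^*-H_0^*$.

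If $x$ is degenerate, so is each $h_ix$. If $(x,S)$ is forbidden, so is each $(h_ix,S)$. Hence $h$ preserves normalized functions and allowable functions. If $\omega$ and $D\omega$ are allowable, the identity shows that $Dh\omega$ is allowable too.

(b) Clearly $f\omega$ is normalized and allowable. Moreover
$$D(f\omega)(x,S)=f(x_0)\,D\omega(x,S)\pm\big(f(x_1)-f(x_0)\big)\,\omega(d_0x,S).$$
If $(x,S)$ is forbidden, then $(d_0x,S)$ is forbidden or is not a cell, because $x_0$ lies in no $x_{>s}$ with $s\in S$. So both terms vanish. ∎

A homotopy of spaces over $P$ induces a homotopy on $\operatorname{Sing}^P$, so (a) applies to spaces too.

## 3. Proof of (1) and (2)

Consider the simplicial modules $\mathcal A^n:[k]\mapsto A^n(L\times\Delta[k])$. Let $\mathcal Z^n$, $\mathcal B^n$ and $\mathcal H^n$ be the simplicial modules of cocycles, coboundaries and cohomology classes. Then $\mathcal Z^n=\operatorname{Map}(L,K_n)$.

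By Lemma 2(a), $\mathcal H^n$ is constant with value $\mathscr H^n_p(L)$.

A $k$-simplex $f$ of $\Delta[1]$ is a function $[k]\to\{0,1\}$, hence a function on the vertices of $L\times\Delta[k]$. By Lemma 2(b), $(f,\omega)\mapsto f\omega$ defines a simplicial map $\Delta[1]\times\mathcal A^n\to\mathcal A^n$. It is a homotopy from $0$ to the identity, so $\mathcal A^n$ is contractible.

Apply (C1) to
$$0\to\mathcal Z^{n-1}\to\mathcal A^{n-1}\to\mathcal B^n\to0,\qquad0\to\mathcal B^n\to\mathcal Z^n\to\mathcal H^n\to0 .$$
The first sequence gives $\pi_0\mathcal B^n=0$ and $\pi_k\mathcal B^n\cong\pi_{k-1}\mathcal Z^{n-1}$ for $k\ge1$. The second then gives $\pi_0\mathcal Z^n\cong\mathscr H^n_p(L)$ and $\pi_k\mathcal Z^n\cong\pi_k\mathcal B^n$ for $k\ge1$. Thus $\pi_k\mathcal Z^n\cong\mathscr H^{n-k}_p(L)$, naturally in $L$. With (C1), this proves (1).

The loop object of $K_n$ at the zero section satisfies $\operatorname{Map}(L,\Omega K_n)=\Omega\operatorname{Map}(L,K_n)$. By (1), both $\Omega K_n$ and $K_{n-1}$ represent $\mathscr H_p^{n-1}$ in the category with morphism sets $[L,M]$. Both assertions of (2) now follow from Yoneda's lemma in this category. ∎

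## 4. Links along the lowest strata

Let $X$ be a CS set over $P$ with $X_{\nu-1}\neq\emptyset$, and let $Z$ be the smallest nonempty $X_i$. It is a manifold, a closed subset of $X$, and a union of fibres of $\psi$. For open $U\subset X$, put $U'=U\setminus Z$.

A singular simplex $x:\Delta^q\to Z\cap U$ lies in one stratum. It therefore has a single label, and $p(x)$ is defined. Let $E_x(U)$ be the space of filtered simplices
$$\gamma:\Delta^{q+1}\to U\quad\text{with}\quad d_{q+1}\gamma=x\quad\text{and last vertex}\quad e(\gamma)\in U' .$$
Give it the compact-open topology, and label $\gamma$ by $\psi(e(\gamma))$. A simplicial operator $\alpha$ induces a map $E_x(U)\to E_{\alpha^*x}(U)$ commuting with $e$. For a point $z$, the space $E_z(U)$ consists of paths that start at $z$ and then stay in one fibre of $\psi$ outside $Z$.

**Lemma 3.** *Let $z$ be a vertex of $x$, and let $V\subset U$ be a chart at $z$. The following maps are homotopy equivalences over $P$:*
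$$V'\xleftarrow{\ e\ }E_z(V)\hookrightarrow E_z(U)\longleftarrow E_x(U).$$

*Proof.* Write the points of $V$ as $y=(u,r,w)$, with $u$ the Euclidean coordinate, $r\in[0,\infty)$ the cone radius and $w\in W$. The scaling $t\cdot y=(tu,tr,w)$ preserves strata for $t>0$. Since $W$ is compact, the sets $\{|u|<\epsilon,\ r<\epsilon\}$ form a neighbourhood basis at $z$. They are again charts, and are stable under scaling by $t\le1$. The function $\rho=\max(0,1-|u|-r)$ has compact support, so it extends continuously by zero to $U$.

*First map.* A section of $e$ sends $y$ to the ray $t\mapsto t\cdot y$. For $\lambda\in[0,1]$, replace the part of $\gamma$ on $[0,\lambda]$ by the ray $t\mapsto(t/\lambda)\cdot\gamma(\lambda)$. This deforms $E_z(V)$ onto the rays and fixes endpoints. It is continuous at $\lambda=0$ because the basic neighbourhoods are stable under scaling.

*Second map.* Let $\varepsilon(\gamma)$ be the unique $t\in(0,1]$ with $t=\min_{[0,t]}\rho\gamma$. It is continuous in $\gamma$, since $|\varepsilon(\gamma)-\varepsilon(\gamma')|\le\sup|\rho\gamma-\rho\gamma'|$. Also $\gamma([0,\varepsilon(\gamma)])\subset V$. Thus
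$$\gamma_\lambda(t)=\gamma\big((1-\lambda+\lambda\varepsilon(\gamma))\,t\big)$$
deforms $E_z(U)$ into $E_z(V)$, keeping $E_z(V)$ inside itself.

*Third map.* Let $v$ be the chosen vertex of $\Delta^q$, with $x(v)=z$. The map is restriction to the edge $I$ from $v$ to the last vertex of $\Delta^{q+1}$.

Suppose first that $x$ is constant. Let $\pi:\Delta^{q+1}\to I$ be the affine retraction collapsing $\Delta^q$ to $v$. The linear homotopy from the identity to $\pi$ preserves the last barycentric coordinate. So composition with $\pi$ is a homotopy inverse over $P$.

We reduce to this case. Let $G$ be the group of label-preserving homeomorphisms of $U$, with the compact-open topology on both $g$ and $g^{-1}$. It is a topological group acting continuously on $U$, since $U$ is locally compact Hausdorff. For a vector $a$ with $|a|<1$, the formula
$$(u,r,w)\mapsto\big(u+\rho(u,r)\,a,\ r,\ w\big),$$
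extended by the identity, defines an element of $G$ depending continuously on $a$, because $u\mapsto\rho(u,r)a$ is a contraction. This element sends $z$ to $(a,\text{apex})$. The same construction works at every point of $Z\cap U$. Hence the $G$-orbits in $Z\cap U$ are open in $Z\cap U$, and the orbit map $G\to Gz$ has local sections. It is therefore a fibre bundle.

The image of $x$ is connected, so it lies in $Gz$. A bundle over a simplex is trivial, so $x$ lifts to $g:\Delta^q\to G$ with $g_t(z)=x(t)$ and $g_v=\mathrm{id}$. Extend $g$ to $\Delta^{q+1}$ through the affine retraction onto $\Delta^q$ that collapses $I$ to $v$. Then $\gamma\mapsto(t\mapsto g_t^{-1}\gamma(t))$ is a homeomorphism over $P$ from $E_x(U)$ to the corresponding space for the constant simplex. It commutes with restriction to $I$. ∎

By Lemmas 3 and 2(a), all simplicial operators and all inclusions of open sets induce isomorphisms on $H^kA(E_x(U))$. Therefore
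$$\mathcal L^k:\ x\longmapsto H^kA(E_x(U))$$
is a local system on $Z\cap U$, and it is the restriction of the one for $U=X$.

## 5. The homotopy pullback

Let $B_p(U)$ be the normalized total complex of the cosimplicial cochain complex
$$[q]\longmapsto\prod_{x:\Delta^q\to Z\cap U}\tau_{\le p(x)}A(E_x(U)).$$
An element of degree $n$ is a family $(b_x)$ with $\deg b_x=n-\dim x$, such that for every degeneracy $x'$ of $x$ the cochain $b_{x'}$ pulls back to zero on $E_x(U)$. The differential is
$$(D_Bb)_x=(\delta b)_x+(-1)^qDb_x\qquad(q=\dim x),$$
where $(\delta b)_x$ is the alternating sum of the pullbacks of the $b_{d_ix}$.

Write $B(U)$ for the same complex without truncation, so that $B_p(U)\subset B(U)$. Pullback along $e$, placed in $q=0$, is a chain map $e^*:A(U')\to B(U)$.

**Lemma 4.** *Naturally in $U$, the complex $A(U)$ is the homotopy pullback of $A(U')\to B(U)\leftarrow B_p(U)$. Precisely,*
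$$A^n(U)\cong A^n(U')\oplus B^{n-1}(U)\oplus B^n_p(U),\qquad D(a,b,c)=(Da,\ e^*a-c-D_Bb,\ D_Bc).$$

*Proof.* Since $Z$ is closed, the vertices of a filtered simplex that lie in $Z$ come first. If there are any, they span a simplex $x:\Delta^q\to Z\cap U$. Consider the quotient map
$$\Delta^{q+1}\times\Delta^m\to\Delta^{q+m+1},\qquad\big((t_0,\dots,t_{q+1}),u\big)\mapsto(t_0,\dots,t_q,\,t_{q+1}u).$$
By the exponential law, it identifies the filtered $m$-simplices $y$ of $E_x(U)$ with the filtered simplices of $U$ that have front face $x$ and $m+1$ further vertices, all in $U'$. Write $x*y$ for the simplex corresponding to $y$, and $s$ for the label of $x$.

The cells of $U$ are therefore of three kinds: cells of $U'$, cells $(x*y,S)$ and cells $(x*y,S\cup\{s\})$, where $(y,S)$ is a cell of $E_x(U)$. A function $\omega$ on cells amounts to a triple $(a,b,c)$, with $a=\omega|_{U'}$ and
$$b_x(y,S)=\eta\,\omega(x*y,S),\qquad c_x(y,S)=-\eta\,\omega(x*y,S\cup\{s\}),\qquad\eta=(-1)^{q+(q+1)|S|}.$$
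The labels of $y$ are all greater than $s$, so a degeneracy of $x*y$ occurs either within $x$ or within $y$. The normalization conditions on the two sides therefore agree.

*The differential.* Sort the terms of $\eta\,(D\omega)(x*y,S)$ in $(*)$:

- Deleting a vertex of $x$ gives $-(\delta b)_x$ if $q>0$, and $e^*a$ if $q=0$.
- Deleting a vertex of $y$, or adding a label of $y$ to $S$, gives $-(-1)^qDb_x$.
- Adding $s$ to $S$ gives $-c_x$.

For the cell $(x*y,S\cup\{s\})$, the first two kinds of term occur with $c$ in place of $b$ and with the opposite sign. There is no $e^*a$ term, since deleting the only vertex labelled $s$ leaves no cell, and there is no term of the third kind. This proves the formula for $D$.

*The perversity.* The cell $(x*y,S)$ is forbidden exactly when $(y,S)$ is. The cell $(x*y,S\cup\{s\})$ is forbidden exactly when $(y,S)$ is forbidden or has degree $>p(x)$. So $\omega$ is allowable if and only if

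> $a$ and all $b_x$, $c_x$ are allowable, and $c_x=0$ whenever $\deg c_x>p(x)$.

In that case $(0,\ e^*a-c-\delta b,\ \delta c)$ is allowable as well, since pullbacks preserve degree and allowability. Hence $D\omega$ is then allowable if and only if

> $Da$ and all $Db_x$, $Dc_x$ are allowable, and $Dc_x=0$ whenever $\deg c_x\ge p(x)$.

Together these say that $a\in A(U')$, $b_x\in A(E_x(U))$ and $c_x\in\tau_{\le p(x)}A(E_x(U))$. ∎

## 6. Proof of (3)

Let $F$ be a presheaf of non-negatively graded cochain complexes, and let $F^\#$ be its sheafification. Let $\mathcal GF$ be the total complex of the Godement resolution of $F^\#$, so that $H^*\mathcal GF(U)=\mathbb H^*(U;F^\#)$. Say that $F$ *satisfies descent* if $F(U)\to\mathcal GF(U)$ is a quasi-isomorphism for every open $U$. By (C2), singular cochains with local coefficients on a manifold satisfy descent. We need two formal properties.

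- **(D1)** Descent is invariant under sectionwise quasi-isomorphisms and is preserved by shifts and extensions. Indeed, $F\mapsto\mathcal GF(U)$ is exact and preserves quasi-isomorphisms.
- **(D2)** If $F$ satisfies descent and $f$ is continuous, then the presheaf $f_*F$ satisfies descent and $(f_*F)^\#\simeq Rf_*F^\#$. Indeed, $f_*F\to f_*\mathcal GF$ is a sectionwise quasi-isomorphism to a bounded below complex of flabby sheaves.

**Lemma 5.** *The presheaf $B_p$ satisfies descent. If $V$ is a chart at $z\in Z$, then $b\mapsto b_z$ is a quasi-isomorphism*
$$B_p(V)\to\tau_{\le p(z)}A(E_z(V)).$$
*The same holds for $B$, without the truncation.*

*Proof.* Let $F_k\subset B_p$ be obtained by truncating each $A(E_x(U))$ at $\min(p(x),k)$ instead of $p(x)$. Then $F_{-1}=0$. The natural quasi-isomorphism $\tau_{\le k}/\tau_{\le k-1}\to H^k[-k]$ gives a quasi-isomorphism
$$(F_k/F_{k-1})(U)\longrightarrow N^*(Z_k\cap U;\mathcal L^k)[-k],$$
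natural in $U$. Here $Z_k$ is the union of the components of $Z$ on which $p\ge k$.

The right side satisfies descent by (C2) and (D2). For $U=V$, evaluation at $z$ identifies its cohomology with $\mathcal L^k(z)$ in degree $k$ if $p(z)\ge k$, and with $0$ otherwise, because $Z\cap V$ is contractible. By induction and the five lemma, both assertions hold for $F_k$, with truncation at $\min(p(z),k)$. They follow for $B_p$, since $F_k$ and $B_p$ agree in degrees $<k$, as do their Godement complexes. For $B$, truncate at $k$ and take $Z_k=Z$. ∎

**Proposition 6.** *On every CS set over $P$, the presheaf $A$ satisfies descent and $A^\#\simeq\mathbf Q_p$.*

*Proof.* We use induction on the number of $i<\nu$ with $X_i\ne X_{i-1}$. If there are none, every label is maximal. Then $A$ is the presheaf of ordinary normalized singular cochains, and (C2) applies.

Otherwise, put $A'(U)=A(U')$. By induction and (D2), $A'$ satisfies descent and $(A')^\#\simeq Rj_*\mathbf Q'_p$. Lemma 4 gives an exact sequence of presheaves
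$$0\to B[-1]\to A\to A'\oplus B_p\to0 .$$
So $A$ satisfies descent, by Lemma 5 and (D1).

Let $V$ be a chart at $z\in Z$, and put $M=A(E_z(V))$. By Lemmas 4 and 5, $A(V)$ maps quasi-isomorphically, over $A(V')$, to the homotopy pullback of
$$A(V')\xrightarrow{\ e^*\ }M\longleftarrow\tau_{\le p(z)}M .$$
By Lemmas 3 and 2(a), $e^*$ is a quasi-isomorphism. Hence $H^kA(V)=0$ for $k>p(z)$, and the restriction $H^kA(V)\to H^kA(V')$ is an isomorphism for $k\le p(z)$.

Charts form a neighbourhood basis at $z$, so the same holds for the stalks of $A^\#\to(A')^\#$ at $z$. Outside $Z$ this map is an isomorphism. Both arrows in
$$A^\#\longleftarrow\tau^ZA^\#\longrightarrow\tau^Z(A')^\#\simeq\tau^ZRj_*\mathbf Q'_p=\mathbf Q_p$$
are therefore quasi-isomorphisms. ∎

Taking $U=X$ gives $\mathscr H^*_p(\operatorname{Sing}^PX)\cong\mathbb H^*(X;\mathbf Q_p)$.

Lemmas 1 and 2(a) also cover $A^\Delta$. So Sections 4–6 apply to $A^\Delta$ word for word, with all normalization conditions omitted, and give $H^*A^\Delta(X)\cong\mathbb H^*(X;\mathbf Q_p)$. This proves (3) and completes the proof of the theorem. ∎

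## References

[Bo] A. Borel et al., *Intersection Cohomology*, Progr. Math. 50, Birkhäuser, 1984.

[Br] G. E. Bredon, *Sheaf Theory*, 2nd ed., Grad. Texts in Math. 170, Springer, 1997.

[Ca] H. Cartan, Théories cohomologiques, *Invent. Math.* 35 (1976), 261–271.

[CST1] D. Chataur, M. Saralegi-Aranguren, D. Tanré, Intersection cohomology, simplicial blow-up and rational homotopy, *Mem. Amer. Math. Soc.* 254 (2018), no. 1214.

[CST2] D. Chataur, M. Saralegi-Aranguren, D. Tanré, Blown-up intersection cohomology, *Contemp. Math.* 708 (2018), 45–102; arXiv:1701.00684.

[CST3] D. Chataur, M. Saralegi-Aranguren, D. Tanré, Blown-up intersection cochains and Deligne's sheaves, *Geom. Dedicata* 204 (2020), 315–337; arXiv:1801.02992.

[CT] D. Chataur, D. Tanré, Natural operations in intersection cohomology, arXiv:2005.04960.

[F1] G. Friedman, Stratified fibrations and the intersection homology of the regular neighborhoods of bottom strata, arXiv:math/0307254.

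[F2] G. Friedman, Intersection homology with general perversities, *Geom. Dedicata* 148 (2010), 103–135.

[GJ] P. G. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Progr. Math. 174, Birkhäuser, 1999.

[GM] M. Goresky, R. MacPherson, Intersection homology II, *Invent. Math.* 72 (1983), 77–129.

[Q] F. Quinn, Homotopically stratified sets, *J. Amer. Math. Soc.* 1 (1988), 441–499.
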